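# A one-page proof of the Garoufalidis–Mariño asymptotics for non-orientable maps, and the value of the Stokes constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Mariño used Borel transforms and resurgence to obtain the complete asymptotic expansion of a sequence that governs the enumeration of maps on non-orientable surfaces. We prove their theorem, including the non-vanishing of its Stokes constant, from one inequality for factorials and three inductions. In a separate section we prove their conjecture that this constant equals $i\sqrt6$.

## 1. Statements and previous work

Define three sequences by $u_0=1$, $v_0=-\sqrt3$, $\nu_0=1$ and, for $n\ge1$,

$$
\begin{aligned}
u_n&=\frac{25(n-1)^2-1}{48}\,u_{n-1}-\frac12\sum_{k=1}^{n-1}u_ku_{n-k},\\
v_n&=\frac1{2\sqrt3}\Big(-3u_{n/2}+\frac{5n-6}{2}\,v_{n-1}+\sum_{k=1}^{n-1}v_kv_{n-k}\Big),\\
\nu_n&=-\frac4{5n}\sum_{k=0}^{n-1}v_{n+1-k}\,\nu_k ,
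\end{aligned}\tag{1}
$$

where $u_{n/2}=0$ for odd $n$. Put $\lambda=4\sqrt3/5$, the number called $A/2$ in [GM]. The main theorem of that paper is the following.

**Theorem 1** ([GM, Theorem 1]). *There is a constant $S'\ne0$ such that, for every fixed $R\ge0$, as $n\to\infty$,*

$$
v_n=\lambda^{-n}\,\Gamma(n)\,\frac{S'}{2\pi i}\Big\{1+\sum_{l=1}^{R}\frac{\nu_l\lambda^l}{(n-1)\cdots(n-l)}+O(n^{-R-1})\Big\}.
$$

We also prove Conjecture 2 of [GM].

**Theorem 2.** $S'=i\sqrt6$.

### Previous work

The $u_n$ are the coefficients of a formal solution $u$ of the Painlevé I equation. The $v_n$ are those of a formal solution of a Riccati equation driven by $u$. The proof in [GM] rests on cited results on the analytic continuation and the singularities of Borel transforms. It needs an extension of these results to equations with divergent coefficients, and it needs the location of the Borel singularities of $u$. For $S'\neq0$ it appeals to the possibility of a rigorous numerical computation. The value $i\sqrt6$ is supported there by a non-rigorous instanton calculation and by numerics.

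Carrell [C] proved the conjectured relation between $v_n$ and the non-orientable map constants $p_g$. He quotes Theorem 1 with $S'$ unknown. Garoufalidis, Its, Kapaev and Mariño [GIKM] found the coefficient asymptotics for $\psi''=\gamma u\psi$ when $\gamma>3$. The present problem corresponds to $\gamma=3/4$, outside that range. I know of no earlier proof of Theorem 2.

### What is new

Section 2 is a complete proof of Theorem 1 from (1) alone. It uses no differential equation, complex analysis, machine computation or cited result. Three observations make it short.

- After rescaling, the recursion for $v_n$ has only nonnegative terms. This gives $S'\ne0$.
- Painlevé I enters only through a sign and a one-line upper bound.
- The recursion for $\nu_n$ is exactly what makes the error telescope. One induction therefore both produces the expansion and identifies its coefficients.

The general techniques are classical. Monotonicity and boundedness arguments for quadratic recurrences appear in Wright [W] and in Bender, Gao and Richmond [BGR]. Bootstrapping an expansion from a recurrence appears in Costin and Kruskal [CK], and is recalled in [GM]. Bender, Olde Daalhuis, Gao, Richmond and Wormald [BOGRW] study the recurrences $a_n=a_{n-1}+\sum f(n,k)a_ka_{n-k}$. After normalisation, ours has this shape with an added forcing term. The principle that a factorial convolution is dominated by its end terms was developed by Bender [Be] and Borinsky [Bo], and inequality (2) below is a form of a lemma in [Bo, §3].

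Section 3 proves Theorem 2. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

**An inequality.** For integers $r\ge1$ and $n\ge2r$,

$$
\sum_{k=r}^{n-r}\Gamma(k)\Gamma(n-k)\le(r+2)\,\Gamma(r)\Gamma(n-r).\tag{2}
$$

Indeed, the end terms contribute at most $2\Gamma(r)\Gamma(n-r)$. The terms decrease towards the middle, so each of the others is at most $\Gamma(r+1)\Gamma(n-r-1)$, and there are at most $n-r-1$ of them. For $r=2$ the bound is $4\Gamma(n-2)$.

**Rescaling.** Put

$$
a_n=\frac{\lambda^nv_n}{2\sqrt3},\qquad b_n=-\frac{\lambda^nu_{n/2}}4,\qquad c_n=\lambda^n\nu_n .
$$

From $u_1=-\frac1{48}$, $v_1=\frac14$ and $v_2=\frac5{16\sqrt3}$ we get $a_2=\frac1{10}$ and $b_2=\frac1{100}$. Also $b_3=0$ and $c_0=1$. In the recursion for $v_n$, move the two terms $v_1v_{n-1}$ out of the sum. Then (1) becomes

$$
b_n=\Big(\frac{(n-2)^2}4-\frac1{25}\Big)b_{n-2}+2\sum_{k=2}^{n-2}b_kb_{n-k}\qquad(n\ge4),\tag{3}
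$$

$$
a_n=(n-1)a_{n-1}+\sum_{k=2}^{n-2}a_ka_{n-k}+b_n\qquad(n\ge3),\tag{4}
$$

$$
-jc_j=2\sum_{k=2}^{j+1}a_kc_{j+1-k}\qquad(j\ge1).\tag{5}
$$

In particular $a_n,b_n\ge0$ for $n\ge2$.

**Step 1: $b_n\le 2^{-n}\Gamma(n)/25$ for $n\ge2$.** This holds for $n=2,3$. For $n\ge4$, induction with (2) and (3) gives

$$
b_n\le\frac{2^{-n}\Gamma(n-2)}{25}\Big((n-2)^2+\frac8{25}\Big)\le\frac{2^{-n}\Gamma(n)}{25}.
$$

**Step 2: $s_n=a_n/\Gamma(n)$ tends to a limit $K\in[\frac1{10},\frac3{20}]$.** By (4), the sequence $(s_n)_{n\ge2}$ is nondecreasing, and $s_2=s_3=\frac1{10}$. Let $n\ge4$, and suppose that $s_k\le\frac3{20}$ for $2\le k<n$. Divide (4) at index $m$ by $\Gamma(m)$, apply (2) and Step 1, and sum over $4\le m\le n$:

$$
s_n\le\frac1{10}+\sum_{m\ge4}\Big(\frac{4\,(3/20)^2}{(m-1)(m-2)}+\frac{2^{-m}}{25}\Big)=\frac1{10}+\frac9{200}+\frac1{200}=\frac3{20}.
$$

So the bound holds for all $n\ge2$, and the limit exists.

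**Step 3: for every $R\ge0$,**

$$
a_n=K\sum_{l=0}^{R-1}c_l\,\Gamma(n-l)+O\big(\Gamma(n-R)\big).\tag{6}
$$

The case $R=0$ follows from Step 2. Assume (6) for $R$. In (4), the terms with $R+2\le k\le n-R-2$ sum to $O(\Gamma(n-R-2))$ by (2). The same bound holds for $b_n$ by Step 1. Hence

$$
\begin{aligned}
a_n-(n-1)a_{n-1}&=2\sum_{k=2}^{R+1}a_ka_{n-k}+O\big(\Gamma(n-R-2)\big)\\
&=-K\sum_{j=1}^{R}jc_j\,\Gamma(n-j-1)+O\big(\Gamma(n-R-2)\big).
\end{aligned}
$$

For the second line we inserted (6) for $a_{n-k}$ and collected the terms with $k+l=j+1$ using (5).

Now $-j\,\Gamma(n-j-1)=\Gamma(n-j)-(n-1)\Gamma(n-1-j)$. Therefore

$$
\varepsilon_n=\frac1{\Gamma(n)}\Big(a_n-K\sum_{j=0}^{R}c_j\,\Gamma(n-j)\Big)
$$

satisfies $\varepsilon_n-\varepsilon_{n-1}=O(n^{-R-2})$. By Step 2, $\varepsilon_n\to0$. Summing the differences from $n+1$ to infinity gives $\varepsilon_n=O(n^{-R-1})$, which is (6) for $R+1$.

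Multiplying (6) by $2\sqrt3\,\lambda^{-n}$ gives Theorem 1, with $S'=4\sqrt3\,\pi iK\neq0$. ∎

## 3. Proof of Theorem 2

We must show that $K=\sqrt2/(4\pi)$. We embed the Riccati equation in a one-parameter family of linear systems and show that the analogue of $K$ is constant along the family. At one end of the family it is given by Euler's product for $\sin(\pi/6)$.

This is the classical isomonodromy method, carried out on coefficients. The family comes from the string equation $[\partial^3-3u\partial-\frac32u',\,\partial^2-2u]=3$ of Douglas [D]. Liu and Xu [LX] also transport an asymptotic constant along a family, for Weil–Petersson volumes.

All series below are formal, and $E_{ij}$ denotes a $3\times3$ matrix unit.

### 3.1 A compatible pair of linear systems

Let $u=\sum u_nz^{(1-5n)/2}$ and $v=\sum v_nz^{(1-5n)/4}$. The first two recursions in (1) say that

$$
u^2-\tfrac16u''=z,\qquad 2v'=v^2-3u .
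$$

Put

$$
M=\begin{pmatrix}0&1&0\\ \frac32u&0&1\\ 3\tau&\frac32u&0\end{pmatrix},\qquad
N=M^2-2uI+\frac{u'}2(E_{32}-E_{21})-\frac{u''}2E_{31}.
$$

Direct multiplication gives

$$
\partial_\tau M-\partial_zN+[M,N]=\big(3-6uu'+\tfrac12u'''\big)E_{31}=0 .
$$

So the systems $\partial_z\Phi=M\Phi$ and $\partial_\tau\Phi=N\Phi$ are compatible: the operators $\partial_z-M$ and $\partial_\tau-N$ commute. At $\tau=0$, the Riccati equation shows that $\Phi=e^{-\int v}\,(1,-v,\frac12v^2)^{\mathsf T}$ solves the first system.

Substitute $z=\rho^4$, $\tau=\theta\rho^3$, $x=\rho^5$ and $\Psi=\operatorname{diag}(\rho,1,\rho^{-1})\Phi$. In the coordinates $(x,\theta)$ the systems become

$$
5x\,\partial_x\Psi=\big(x(4\hat M+3\theta\hat N)+\operatorname{diag}(1,0,-1)\big)\Psi,\qquad
\partial_\theta\Psi=x\hat N\Psi .\tag{7}
$$

Here $\hat M,\hat N$ are obtained from $M,N$ by replacing $\tau,u,u',u''$ with $\theta,\rho^{-2}u,\rho^{-3}u',\rho^{-4}u''$. They are power series in $1/x$. Writing $M_0$ for $M$ at $u=1$, $\tau=\theta$, we have

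$$
\hat M=M_0+O(x^{-2}),\qquad \hat N=M_0^2-2I+\frac{E_{32}-E_{21}}{4x}+O(x^{-2}).
$$

For bounded $\theta$ and $n\ge2$,

$$
[x^{-n}]\hat M,\ \ [x^{-n}]\hat N=O\big((2\lambda)^{-n}\Gamma(n)\big).\tag{8}
$$

Indeed, Step 1 gives this bound for $\rho^{-2}u$. Each $z$-derivative raises the index by one and multiplies the coefficient by $O(n)$. The only nonlinear term is $u^2=z+u''/6$.

The solution found at $\theta=0$ takes the form

$$
\Psi=e^{\lambda x}\,h\cdot(1,-w,\tfrac12w^2)^{\mathsf T},\qquad
w=2\sqrt3\sum_{n\ge0}a_n(\lambda x)^{-n},\qquad h=\sum_{n\ge0}h_n(\lambda x)^{-n},\tag{9}
$$

with $h_0=1$. Here we used $v_0=-\sqrt3$ and $v_1=\frac14$.

### 3.2 Diagonalisation

Let $-\frac23<\theta\le0$, and let a dot denote $d/d\theta$. The eigenvalues of $M_0$ are the roots of $\kappa^3-3\kappa=3\theta$:

$$
\kappa_1\in(1,\sqrt3\,],\qquad\kappa_2\in[0,1),\qquad\kappa_3\in(-2,-\sqrt3\,].
$$

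The eigenvectors are $e_j=(1,\kappa_j,\kappa_j^2-\frac32)^{\mathsf T}$. With $J=E_{13}+E_{22}+E_{31}$,

$$
e_i^{\mathsf T}Je_j=\kappa_i^2+\kappa_i\kappa_j+\kappa_j^2-3 .
$$

This vanishes for $i\ne j$, and equals $d_j=3(\kappa_j^2-1)$ for $i=j$. Let $T$ have columns $e_j/\sqrt{|d_j|}$. Then $T^{-1}=\eta\,T^{\mathsf T}J$, where $\eta=\operatorname{diag}(1,-1,1)$.

For $Y=T^{-1}\Psi$, the systems (7) read

$$
x\,\partial_xY=\Big(x\Lambda+\sum_{m\ge0}V_mx^{-m}\Big)Y,\qquad
\partial_\theta Y=\Big(x\dot\Lambda+\sum_{m\ge0}B_mx^{-m}\Big)Y.\tag{10}
$$

The matrix $\Lambda$ is diagonal, with entries $\Lambda_j=\frac15\big(4\kappa_j+3\theta(\kappa_j^2-2)\big)$. We used $\dot\Lambda_j=\kappa_j^2-2$, which follows from $\dot\kappa_j=1/(\kappa_j^2-1)$.

The identities

$$
e_i^{\mathsf T}J\operatorname{diag}(1,0,-1)\,e_j=\kappa_i^2-\kappa_j^2,\qquad e_i^{\mathsf T}J(E_{32}-E_{21})\,e_j=\kappa_j-\kappa_i
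$$

give

$$
(V_0)_{ij}=\eta_{ii}\,\frac{(\kappa_i-\kappa_j)(\kappa_i+\kappa_j-\frac34\theta)}{5\sqrt{|d_id_j|}}.\tag{11}
$$

Thus $V_0$ has zero diagonal. So does $B_0=\frac14T^{-1}(E_{32}-E_{21})T-T^{-1}\dot T$, by the second identity and the constancy of $T^{\mathsf T}JT$.

Put $\sigma=\Lambda_1-\Lambda_2$, $q=\sigma/(\Lambda_1-\Lambda_3)$ and $\delta=\sqrt{\theta+2/3}$. The cubic can be written $(\kappa-1)^2(\kappa+2)=3\delta^2$. So, as $\delta\to0$,

$$
\kappa_{1,2}=1\pm\delta+O(\delta^2),\qquad d_{1,2}\sim\pm6\delta,\qquad d_3\to9,\qquad\sigma\to0 .
$$

Moreover $\dot\sigma=\kappa_1^2-\kappa_2^2>0$ and $\dot\Lambda_1-\dot\Lambda_3\le0$, while $\Lambda=\operatorname{diag}(\lambda,0,-\lambda)$ at $\theta=0$. Hence, on the whole interval,

$$
0<\sigma\le\lambda,\qquad 0<q\le\tfrac12,\qquad \sigma,\,q=O(\delta^3),\qquad T,\,T^{-1}=O(\delta^{-1/2}).
$$

Let $D=\operatorname{diag}(1,1,\sqrt q)$ and $Q_m=\sigma^mDV_mD$. These estimates, with (8) and (11), give

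$$
Q_m=O(\delta^2\,2^{-m}m!)\ \text{ uniformly in }\theta\text{ and }m\ge1,\qquad
\lim_{\delta\to0}Q_0=\tfrac16(E_{12}+E_{21}).\tag{12}
$$

In particular $Q_0$ is bounded.

### 3.3 A common formal solution

A series $Y=e^{x\Lambda_1}\sum_{n\ge0}DH_n(\sigma x)^{-n}$ solves the first system in (10) exactly when $H_0$ is a multiple of $(1,0,0)^{\mathsf T}$ and

$$
\operatorname{diag}(0,1,1)\,H_{n+1}-n\operatorname{diag}(1,1,q)\,H_n=\sum_{m=0}^nQ_mH_{n-m}\qquad(n\ge0).\tag{13}
$$

Since $(Q_0)_{11}=0$, the first row is automatic for $n=0$ and determines the first entry of $H_n$ for $n\ge1$. The other rows determine the last two entries of $H_{n+1}$. So there is exactly one solution for each value of the first entry of $H_0$. Fix $H_0=(1,0,0)^{\mathsf T}$. Each $H_n$ is then a polynomial in $q$ and the entries of $Q_0,\dots,Q_n$.

This $Y$ also solves the second system. By compatibility, $(\partial_\theta-x\dot\Lambda-\sum B_mx^{-m})Y$ solves the first system. It is again $e^{x\Lambda_1}$ times a power series in $1/x$, and the first entry of its constant term is $-(B_0)_{11}=0$. By uniqueness it vanishes.

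For $n\ge1$ write $H_n=\Gamma(n)\,(\alpha_n,\beta_n,\gamma_n)^{\mathsf T}$.

**Lemma.** *Uniformly for $-\frac23<\theta\le0$, we have $\alpha_n,\gamma_n=O(1/n)$ and $\beta_n=\frac1{2\pi}+O(1/n)$.*

*Proof.* **Uniform convergence.** Let $\mu_n$ be the maximum of $1$ and all $|\alpha_j|,|\beta_j|,|\gamma_j|$ with $1\le j\le n$. By (12) and (2) with $r=1$, the terms with $m\ge1$ in (13) sum to $O(\mu_n\Gamma(n)/n)$. Dividing (13) by $n!$ gives, uniformly in $\theta$,

$$
\begin{pmatrix}-\alpha_n\\ \beta_{n+1}-\beta_n\\ \gamma_{n+1}-q\gamma_n\end{pmatrix}
=\frac{Q_0}n\begin{pmatrix}\alpha_n\\ \beta_n\\ \gamma_n\end{pmatrix}+O\Big(\frac{\mu_n}{n^2}\Big).
$$

The first row gives $\alpha_n=O(\mu_n/n)$. Iterating the third row, with $q\le\frac12$, gives $\gamma_n=O(\mu_n/n)$. Since $(Q_0)_{22}=0$, the second row now gives $\beta_{n+1}-\beta_n=O(\mu_n/n^2)$.

Hence there are $n_0$ and $C$, independent of $\theta$, such that

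$$
\mu_{n+1}=\max(\mu_n,|\beta_{n+1}|)\le(1+C/n^2)\,\mu_n\qquad(n\ge n_0).
$$

As $\mu_{n_0}$ is bounded in $\theta$, the $\mu_n$ are uniformly bounded. Thus, for some function $\beta(\theta)$, uniformly,

$$
\alpha_n,\gamma_n=O(1/n),\qquad\beta_{n+1}-\beta_n=O(1/n^2),\qquad\beta_n=\beta(\theta)+O(1/n).\tag{14}
$$

**The limit is constant.** The coefficient of $x^{-n}$ in the second row of the second system in (10) gives

$$
\dot\beta_n+\frac{\dot\sigma}{\sigma}\,n\,(\beta_{n+1}-\beta_n)=\frac1{\Gamma(n)}\Big(\sum_{m=0}^n\sigma^mB_mDH_{n-m}\Big)_2 .
$$

Restrict $\theta$ to a compact subinterval of $(-\frac23,0]$. The term $m=0$ contributes $O(1/n)$, by (14) and $(B_0)_{22}=0$. For $m\ge1$, (8) gives $\sigma^mB_m=O(2^{-m}m!)$, so by (2) the other terms together contribute $O(1/n)$. By (14) again, $\dot\beta_n=O(1/n)$. Integrating and letting $n\to\infty$ shows that $\beta$ is constant.

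**Its value.** For fixed $n$, let $\delta\to0$. By (12) and (13), $\alpha_n$ and $\beta_n$ have limits $\alpha_n^*$ and $\beta_n^*$, and

$$
\beta_1^*=\frac16,\qquad\alpha_n^*=-\frac{\beta_n^*}{6n},\qquad\beta_{n+1}^*=\beta_n^*+\frac{\alpha_n^*}{6n}=\Big(1-\frac1{36n^2}\Big)\beta_n^* .
$$

Since (14) is uniform, $\beta=\beta_n^*+O(1/n)$. Therefore

$$
\beta=\frac16\prod_{n\ge1}\Big(1-\frac1{36n^2}\Big)=\frac{\sin(\pi/6)}{\pi}=\frac1{2\pi}.\qquad∎
$$

### 3.4 Conclusion

At $\theta=0$ we have $(\kappa_1,\kappa_2,\kappa_3)=(\sqrt3,0,-\sqrt3)$, $(d_1,d_2,d_3)=(6,-3,6)$ and $\Lambda_1=\sigma=\lambda$. The solution (9) has leading vector $(1,\sqrt3,\frac32)^{\mathsf T}=e_1$. By uniqueness it equals $\sqrt6\,TY$.

The first two rows of $\sqrt6\,T$ are $(1,\sqrt2,1)$ and $(\sqrt3,0,-\sqrt3)$. Reading off the coefficients of $h$ and of $wh$, the Lemma gives

$$
\frac{h_n}{\Gamma(n)}\to\frac{\sqrt2}{2\pi},\qquad\frac1{\Gamma(n)}\sum_{k=0}^na_kh_{n-k}\to0 .
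$$

Since $a_0=-\frac12$, inequality (2) with $r=1$ shows that the last sum is $a_n-\frac12h_n+O(\Gamma(n-1))$. Hence $K=\sqrt2/(4\pi)$, and $S'=4\sqrt3\,\pi iK=i\sqrt6$. ∎

**Consequence for maps.** Carrell [C] proved that the non-orientable map constants satisfy $p_g=v_{2g-1}\big/\big(2^{g-2}\,\Gamma(\frac{5g-3}2)\big)$ for $g=\frac12,1,\frac32,\dots$. Theorems 1 and 2 therefore give their expansion to all orders with no unknown constant. In particular,

$$
p_g\sim\frac{\sqrt6}{2\pi}\Big(\frac5{4\sqrt3}\Big)^{2g-1}\frac{\Gamma(2g-1)}{2^{g-2}\,\Gamma\big(\frac{5g-3}2\big)} .
$$
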